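# Deletion, Contraction, and the Bethe Partition Function

Claude

*Autonomous unpublished manuscript*

## Abstract

Ruozzi (2013) used graph covers to show that the Bethe partition function of the ferromagnetic Potts model with a uniform external field is at most the true partition function. We give a short proof from first principles, by deleting and contracting edges. The proof also allows the field to vary between vertices, provided that they all rank the colors in the same order, and it applies to Ruozzi's class of weighted graph homomorphism problems.

## 1 Introduction

The Bethe partition function $Z_{\mathrm B}$ is the variational estimate of the partition function $Z$ that underlies belief propagation (BP). In general it can err in either direction. Ruozzi (2012) proved that $Z_{\mathrm B}\le Z$ for binary log-supermodular models. The main theorem of Ruozzi (2013) gives the same bound for the ferromagnetic Potts model with a uniform external field (Theorem 5.4 there, with Theorem 5.2 as the zero-field case).

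That proof, the only one we know for general graphs, passes to the random cluster model and combines four results:

- the description of $Z_{\mathrm B}$ as a limit over graph covers (Vontobel, 2013);
- a variant of the four functions theorem (Ruozzi, 2012);
- the log-supermodularity of random cluster weights in a field (Biskup et al., 2000);
- a comparison between the clusters of a graph and those of its covers.

Our proof needs none of these. The Potts partition function satisfies $Z(G)=Z(G\setminus e)+p_eZ(G/e)$. At a BP fixed point, the Bethe estimate satisfies the same identity if the messages are left unchanged. We show that running BP on the two smaller graphs can only raise their estimates, so the bound follows by induction. The only general fact we use is the correspondence between Bethe maximizers and BP fixed points, which we also prove.

Two earlier arguments, both for binary models, are closest to ours. Weller and Jebara (2014) proved the bound for attractive pairwise models by an induction that clamps variables. Koehler (2019), building on Dembo and Montanari (2010), studied the Bethe estimate of the Ising model at messages that BP moves monotonically. Lemma 4.1 carries that idea to $q$ colors, where the difficulty is to find a suitable order on messages.

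Section 2 fixes notation and Section 3 introduces the order. Section 4 proves the main theorem, Section 5 treats homomorphisms, and Section 6 discusses the scope of the method. Appendix A proves the standard fact about fixed points. Appendix B, which is independent of the rest, repairs the proof of Ruozzi's separate theorem on matroids.

## 2 Graphical Models

Let $G=(V,E)$ be a graph with a positive vector $\phi_i\in\mathbb R^q$ at each vertex and a symmetric $q\times q$ matrix $\psi_e$ with positive entries on each edge. Its partition function is
$$Z(G)=\sum_{\sigma\in\{1,\dots,q\}^V}\ \prod_{i\in V}\phi_i(\sigma_i)\prod_{e=ij\in E}\psi_e(\sigma_i,\sigma_j).$$
Products and quotients of vectors are entrywise. For a nonnegative vector or matrix $a$, we write $|a|$ for the sum of its entries and $H(a)=-\sum a\log a$.

### 2.1 The Bethe Approximation

Let $\tau$ range over collections of distributions $\tau_i$ and $\tau_e$ in which $\tau_{ij}$ has marginals $\tau_i$ and $\tau_j$. Then $\log Z_{\mathrm B}(G)$ is the maximum of
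$$F(\tau)=\sum_{i\in V}\big[\langle\tau_i,\log\phi_i\rangle+(1-d_i)H(\tau_i)\big]+\sum_{e\in E}F_e(\tau_e),$$
where $d_i$ is the degree of $i$ and $F_e(\mu)=\langle\mu,\log\psi_e\rangle+H(\mu)$. The mean-field value $Z_{\mathrm{MF}}$ restricts each $\tau_e$ to be a product, so $Z_{\mathrm{MF}}\le Z_{\mathrm B}$.

Since $Z_{\mathrm B}$ is nondecreasing in the potentials and $Z$ is continuous, it suffices to prove $Z_{\mathrm B}\le Z$ after an arbitrarily small increase in the potentials. We therefore assume that the nonnegative parameters of each model below are positive.

### 2.2 Belief Propagation

Contraction creates loops and parallel edges, so we allow both here. Each edge $e$ consists of two half-edges $x,\bar x$, and $\partial i$ is the set of half-edges at $i$. A vertex $i$ sends a probability vector $m_x$, its *message*, along each $x\in\partial i$. The BP operator $T=T_G$ is defined by
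$$n_x=\psi_em_{\bar x},\qquad u_x=\phi_i\prod_{y\in\partial i\setminus x}n_y,\qquad (Tm)_x=\frac{u_x}{|u_x|}.$$
The Bethe estimate of an arbitrary collection of messages is
$$\Phi_G(m)=\frac{\prod_i z_i}{\prod_e z_e},\qquad z_i=\Big|\phi_i\prod_{y\in\partial i}n_y\Big|,\qquad z_e=\langle m_x,\psi_em_{\bar x}\rangle .$$
For $x\in\partial i$ we have
$$z_i=\langle u_x,\psi_em_{\bar x}\rangle,\qquad\text{and so}\qquad z_i=|u_x|\,z_e\ \text{ if } Tm=m. \tag{1}$$

**Theorem 2.1** (Yedidia et al., 2005). *Let $G$ be loopless and let $\tau$ maximize $F$. There is a fixed point $m=Tm$ such that $Z_{\mathrm B}(G)=\Phi_G(m)$ and, for every edge $e=\{x,\bar x\}$ with $x\in\partial i$,*
$$\tau_e(s,t)=m_x(s)\,\psi_e(s,t)\,m_{\bar x}(t)/z_e,\qquad \tau_i=m_xn_x/z_e. \tag{2}$$

*Proof.* This is a Lagrange multiplier computation; see Appendix A. □

## 3 An Order on Messages

In this section, $a,a',b,b',w$ denote nonnegative vectors with positive first entry. Write $a[k]=a(1)+\dots+a(k)$.

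**Definition 3.1.** *A vector $a$ is **sorted** if $a(1)\ge\dots\ge a(q)$. We write $a\preceq a'$ if $a'[k]/a[k]$ is nonincreasing in $k$.*

Up to direction, this is the reversed hazard rate order (Shaked and Shanthikumar, 2007). It is transitive and unaffected by scaling, and it has two immediate properties.

**(a)** If $a$ is sorted, then $w\preceq wa$. Indeed, $(wa)[k]/w[k]$ is the $w$-weighted average of $a(1),\dots,a(k)$.

**(b)** If $a\preceq a'$ are probability vectors, then $a[k]\le a'[k]$ for all $k$. Indeed, the ratio equals $1$ at $k=q$.

The proof rests on the following inequality for the Potts matrix $\psi(s,t)=1+p\,\delta(s,t)$, where $p>0$.

**Lemma 3.2.** *If $a\preceq a'$ and $b\preceq b'$ are all sorted, then*
$$\langle a,\psi b\rangle\langle a',\psi b'\rangle\ \ge\ \langle a,\psi b'\rangle\langle a',\psi b\rangle. \tag{3}$$

*Proof.* Scale the four vectors to have sum one, and put $u=a'-a$ and $v=b'-b$. After expanding, (3) becomes
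$$\big(1+p\langle a,b\rangle\big)\langle u,v\rangle\ \ge\ p\,\langle a,v\rangle\langle u,b\rangle. \tag{4}$$
For $k<q$, let $a^k=(a(1),\dots,a(k),-a[k],0,\dots,0)$. Comparing partial sums shows that
$$u=\sum_{k<q}\Big(\frac{a'[k]}{a[k]}-\frac{a'[k+1]}{a[k+1]}\Big)a^k,$$
and these coefficients are nonnegative. Likewise, $v$ is a nonnegative combination of the vectors $b^l$. As (4) is bilinear in $(u,v)$, it suffices to check it for $u=a^k$ and $v=b^l$. By symmetry, assume $k\le l$.

Now $v\le b$ entrywise, with equality in the first $k$ coordinates, and $u\le0$ in the remaining coordinates. Hence $\langle a,v\rangle\le\langle a,b\rangle$ and
$$\langle u,v\rangle\ \ge\ \langle u,b\rangle=\sum_{s\le k}a(s)\big(b(s)-b(k+1)\big)\ \ge\ 0 .$$
These inequalities give (4). □

**Corollary 3.3.** *If $w$ and $a\preceq a'$ are sorted, then $w\,(\psi a)\preceq w\,(\psi a')$.*

*Proof.* Let $w_k$ be $w$ with all entries after the $k$th set to zero. The $k$th partial sum of $w\,(\psi a)$ is $\langle a,\psi w_k\rangle$, and $w_{k+1}\preceq w_k$ by (a). Apply (3) with $b=w_{k+1}$ and $b'=w_k$. □

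## 4 The Potts Model

Throughout this section, $\psi_e(s,t)=e^{J_e\delta(s,t)}=1+p_e\delta(s,t)$ with $p_e>0$, and every $\phi_i$ is sorted. A uniform field $\phi_i(s)=e^{h_s}$ is sorted once the colors are relabeled. We apply the terms "sorted" and $\preceq$ to collections of messages one half-edge at a time.

Since $n_x=1+p_em_{\bar x}$, the operator $T$ maps sorted messages to sorted messages. It also preserves $\preceq$ on sorted messages: change one message at a time and apply Corollary 3.3.

### 4.1 Deletion and Contraction

We first show that the Bethe estimate cannot fall when BP moves every message in the same direction.

**Lemma 4.1.** *If $m$ is sorted and either $m\preceq Tm$ or $Tm\preceq m$, then there is a sorted fixed point $m^*$ with $\Phi_G(m)\le\Phi_G(m^*)$.*

*Proof.* Suppose that $m\preceq Tm$. Fix a half-edge $x$ of an edge $e$, and write
$$a=m_x,\qquad b=m_{\bar x},\qquad a'=(Tm)_x,\qquad b'=(Tm)_{\bar x}.$$
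Let $\tilde m$ be $m$ with $a$ replaced by $a'$. The message $m_x$ enters $\Phi_G$ only through $z_j/z_e$, where $\bar x\in\partial j$. The vector $u_{\bar x}\propto b'$ does not depend on $m_x$, even if $e$ is a loop. So (1) and Lemma 3.2 give
$$\frac{\Phi_G(\tilde m)}{\Phi_G(m)}=\frac{\langle a',\psi_eb'\rangle}{\langle a,\psi_eb'\rangle}\cdot\frac{\langle a,\psi_eb\rangle}{\langle a',\psi_eb\rangle}\ \ge\ 1 .$$
Moreover, $m\preceq\tilde m\preceq Tm\preceq T\tilde m$, so the step can be repeated.

Update the half-edges cyclically. By (b), each partial sum of each message is monotone, so the messages converge. Since $T$ and $\Phi_G$ are continuous, the limit is the required fixed point. If $Tm\preceq m$, reverse every $\preceq$. The displayed ratio is still at least one by Lemma 3.2. □

**Lemma 4.2.** *Every sorted fixed point $m$ satisfies $\Phi_G(m)\le Z(G)$.*

*Proof.* We use induction on $|E|$. With no edges, both sides equal $\prod_i|\phi_i|$. Otherwise, choose an edge $e=\{x,\bar x\}$ with $x\in\partial i$ and $\bar x\in\partial j$. We also write $m$ for its restriction to the other edges.

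Deleting $e$ removes the sorted factors $n_x$ and $n_{\bar x}$ from the updates. Thus $T_{G\setminus e}\,m\preceq m$ by (a). By Lemma 4.1 and induction,
$$\Phi_{G\setminus e}(m)\le Z(G\setminus e). \tag{5}$$

Suppose that $i\ne j$. Form $G/e$ by deleting $e$ and merging $i$ and $j$ into one vertex with the sorted field $\phi_i\phi_j$. Expanding $\psi_e=1+p_e\delta$ gives $Z(G)=Z(G\setminus e)+p_eZ(G/e)$.

In the updates of the messages leaving $i$, contraction replaces the factor $1+p_em_{\bar x}$ by $u_{\bar x}\propto m_{\bar x}$. Up to scale, it therefore multiplies them by $m_{\bar x}/(1+p_em_{\bar x})$, which is sorted. The same reasoning applies at $j$, so $m\preceq T_{G/e}\,m$ by (a). By Lemma 4.1 and induction,
$$\Phi_{G/e}(m)\le Z(G/e). \tag{6}$$
Finally, (1) gives
$$\frac{z_iz_j}{z_e}=|u_x||u_{\bar x}|\,z_e=|u_x||u_{\bar x}|+p_e\langle u_x,u_{\bar x}\rangle .$$
Here $|u_x||u_{\bar x}|$ is the contribution of $i$ and $j$ to $\Phi_{G\setminus e}$, and $\langle u_x,u_{\bar x}\rangle$ is the contribution of the merged vertex to $\Phi_{G/e}$. All other factors are the same in the three graphs. Hence
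$$\Phi_G(m)=\Phi_{G\setminus e}(m)+p_e\Phi_{G/e}(m),$$
which is at most $Z(G)$ by (5) and (6).

If $i=j$, then $z_i/z_e=|u_x|$, and $u_x$ involves $e$ only through the factor $n_{\bar x}\le1+p_e$. So (5) gives
$$\Phi_G(m)\le(1+p_e)\,\Phi_{G\setminus e}(m)\le(1+p_e)\,Z(G\setminus e)=Z(G). \qquad\square$$

### 4.2 Lower Bounds

It remains to check that a sorted fixed point attains the Bethe optimum. We do this by rearrangement, after splitting each $\tau_e$ into a diagonal part and a product part in the manner of Edwards and Sokal (1988).

**Lemma 4.3.** *If $G$ is loopless, then $Z_{\mathrm B}(G)=\Phi_G(m)$ for some sorted fixed point $m$.*

*Proof.* We first find a maximizer of $F$ whose vertex marginals are sorted. For an edge $e=ij$ and a vector $0\le\theta\le\min(\tau_i,\tau_j)$ with $r=1-|\theta|>0$, the matrix
$$\mu=\operatorname{diag}(\theta)+\tfrac1r(\tau_i-\theta)(\tau_j-\theta)^{\mathsf T} \tag{7}$$
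has marginals $\tau_i$ and $\tau_j$. The log-sum inequality, applied to each diagonal entry, gives
$$F_e(\mu)\ \ge\ (1-r)\log p_e+r\log r+H(\theta)+H(\tau_i-\theta)+H(\tau_j-\theta). \tag{8}$$
Equality holds if, on the diagonal, the first term of (7) is $p_e$ times the second. By (2), each $\tau_e$ of a maximizer $\tau$ has the form (7) with $\theta=p_em_xm_{\bar x}/z_e$, and it satisfies this equality condition.

Now sort every $\tau_i$ and every $\theta$, and rebuild each $\tau_e$ by (7). To see the effect on $\tau_i-\theta$, first permute both vectors together so that $\tau_i$ is sorted, and then sort $\theta$ by exchanging inverted pairs. Each exchange replaces two entries of $\tau_i-\theta$ by two numbers that lie between them and have the same sum. So $\tau_i-\theta$ stays nonnegative, and by concavity its entropy does not decrease. By (8), no edge term of $F$ decreases. No vertex term decreases either, because $\phi_i$ is sorted. The new $\tau$ is therefore also a maximizer.

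Let $m$ be its fixed point from Theorem 2.1. We claim that $m$ is sorted. Fix $s<t$ and write $\rho(a)=a(s)/a(t)$. If some half-edge $x\in\partial i$ has $\rho(m_x)<1$, choose one for which $\rho(\tau_i)$ is smallest. Since $m_x\propto u_x$ and $\rho(\phi_i)\ge1$, some neighbor $j$ sends $i$ a message $a$ with $\rho(a)<1$. Let $b$ be the opposite message on that edge $e$. By (2),
$$\tau_i\propto b\,(1+p_ea),\qquad \tau_j\propto a\,(1+p_eb).$$
As $\tau_i$ is sorted, $\rho(b)>1$. Adding $1$ to both terms of a ratio moves it toward $1$, so
$$\rho(\tau_j)=\rho(a)\,\rho(1+p_eb)<\rho(1+p_ea)\,\rho(b)=\rho(\tau_i).$$
This contradicts the choice of $x$. □

**Theorem 4.4.** *Consider the Potts model on a loopless graph with $q\ge1$ colors, couplings $J_e\ge0$, and sorted fields $\phi_i$. Then*
$$Z_{\mathrm{MF}}(G)\le Z_{\mathrm B}(G)\le Z(G).$$
*In particular, this holds for every uniform external field $h\in\mathbb R^q$.*

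*Proof.* Combine Lemmas 4.3 and 4.2. The first inequality and the case of zero couplings were handled in Section 2.1. □

## 5 Weighted Graph Homomorphisms

The same induction proves Theorem 6.2 of Ruozzi (2013), and here the messages need not be sorted.

**Theorem 5.1.** *Let $G$ be loopless, and let $\phi_i=w$ and $\psi_e=\xi\xi^{\mathsf T}+\eta\eta^{\mathsf T}$ for nonnegative vectors $w,\xi,\eta$. Then $Z_{\mathrm{MF}}(G)\le Z_{\mathrm B}(G)\le Z(G)$.*

*Proof.* Assume that $w,\xi,\eta$ are positive, and relabel the colors so that $c=\xi/\eta$ is sorted. Moving the factors $\eta$ into the vertex potentials changes neither $Z$ nor $F$. It therefore suffices to treat $\psi(s,t)=1+c(s)c(t)$ with arbitrary positive $\phi_i$.

For probability vectors, the left side of (3) minus the right side is now $\langle a'-a,c\rangle\langle b'-b,c\rangle$. This is nonnegative by (b) and summation by parts, whether or not the vectors are sorted. Corollary 3.3 and Lemma 4.1 used sortedness only to invoke (3), so they now hold for all positive fields and messages.

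We show by induction on $|E|$ that $\Phi_G(m)\le Z(G)$ at every fixed point. For $e=ij$, let $G'$ be $G\setminus e$ with $\phi_i$ and $\phi_j$ multiplied by $c$. Then $Z(G)=Z(G\setminus e)+Z(G')$. By (1),
$$z_iz_j/z_e=|u_x||u_{\bar x}|+\langle u_x,c\rangle\langle u_{\bar x},c\rangle,$$
so $\Phi_G(m)=\Phi_{G\setminus e}(m)+\Phi_{G'}(m)$. Both $n_x=1+\langle m_{\bar x},c\rangle c$ and $c/n_x$ are sorted, and likewise for $\bar x$. Hence $T_{G\setminus e}\,m\preceq m\preceq T_{G'}\,m$ by (a). Lemma 4.1 completes the induction, and Theorem 2.1 completes the proof. □

## 6 Discussion

In both models, an edge potential is a sum of two terms. Keeping one term moves all messages down in the order, and keeping the other moves them all up. In either case, (3) ensures that BP does not lower the Bethe estimate.

Some restriction on the Potts fields is necessary. Ruozzi (2013) gives a counterexample on a triangle whose vertices prefer three different colors. Theorem 4.4 shows that a common ranking of the colors is enough.

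Because our argument bounds $Z_{\mathrm B}$ directly, it does not produce the inequality for individual covers that is an intermediate step in Ruozzi's proof. We have also not extended it to linear matroids, for which Appendix B still uses covers.

## A Bethe Maximizers and Fixed Points

We prove Theorem 2.1. The entropy terms of $F$ equal $\sum_iH(\tau_i)-\sum_eI(\tau_e)$, where $I$ is mutual information.

First, a maximizer is positive. If $\tau_i(s)=0$, reset the spin at $i$ to $s$ with probability $\varepsilon$, in $\tau_i$ and in each incident $\tau_e$. By data processing, no mutual information increases. The linear terms change by $O(\varepsilon)$, while $H(\tau_i)$ gains order $\varepsilon\log(1/\varepsilon)$, a contradiction. If some $\tau_{ij}$ has a zero, mixing it with $\tau_i\tau_j^{\mathsf T}$ then gives a gain of the same order.

We may therefore use Lagrange multipliers. Let $m_x$ be the normalized exponential of the multiplier for the marginal constraint at $x$. Stationarity in $\tau_e$ gives (2), and stationarity in $\tau_i$ gives $\phi_i\tau_i^{\,d_i-1}\propto\prod_{x\in\partial i}m_x$. Substituting $m_x=z_e\tau_i/n_x$ yields $\tau_i=\phi_i\prod_{x\in\partial i}n_x/z_i$, and hence $m=Tm$.

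The same substitution in $F_e(\tau_e)=\log z_e-\langle\tau_i,\log m_x\rangle-\langle\tau_j,\log m_{\bar x}\rangle$ gives
$$F(\tau)=\sum_i\Big\langle\tau_i,\log\frac{\phi_i\prod_{x\in\partial i}n_x}{\tau_i}\Big\rangle-\sum_e\log z_e=\log\Phi_G(m).\qquad\square$$

## B Linear Matroids

Let $S$ be a matrix over $GF(q)$ with $n$ rows. Give each column $\alpha$ the potential $1+p_\alpha\delta(\sum_iS_{i\alpha}\sigma_i,0)$ on the variables in its support, where $p_\alpha\ge0$. Theorem 5.6 of Ruozzi (2013) states that $Z_{\mathrm B}\le Z$ for this model.

An $M$-cover $\tilde S$ replaces each entry $S_{i\alpha}$ by $S_{i\alpha}$ times an $M\times M$ permutation matrix. Lemma 5.5 of that paper implies $\operatorname{rank}\tilde S\ge M\operatorname{rank}S$, which can fail. Over $GF(3)$, let $P$ be the $2\times2$ swap matrix. Then
$$S=\begin{pmatrix}1&1\\1&-1\end{pmatrix}\quad\text{and}\quad\tilde S=\begin{pmatrix}I&I\\I&-P\end{pmatrix}$$
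have ranks $2$ and $3$. The theorem survives because the loss of rank is negligible on average.

We use Theorem 33 of Vontobel (2013): for nonnegative potentials, $Z_{\mathrm B}=\limsup_M(\mathbb E\tilde Z)^{1/M}$, where $\tilde Z$ is the partition function of a uniformly random $M$-cover. We also need the inequality of Ruozzi (2012), for which we give a short entropy proof. For subsets $A^1,\dots,A^M$ of a finite ground set, let $A^{[k]}$ consist of the elements that lie in at least $k$ of them.

**Lemma B.1.** *Let $g,f_1,\dots,f_M$ be positive, with $\log g$ supermodular. If $g(A^1,\dots,A^M)\le\prod_kf_k(A^{[k]})$ for all $A^1,\dots,A^M$, then $\sum g\le\prod_k\sum f_k$.*

*Proof.* Suppose first that the ground set has one element, so that each $A^k$ is a bit. Let $\mu\propto g$ be a distribution with means $t_k$. Among all laws with these means, the expectation of a supermodular function is largest for $X^k=\mathbf 1[U\le t_k]$, with $U$ uniform on $[0,1]$ (Lovász, 1983). The bits $X^{[k]}$ are a fixed reordering of the $X^k$, so $H(\mu)\le\sum_kH(X^{[k]})$. Therefore
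$$\log\sum g=\mathbb E_\mu\log g+H(\mu)\le\sum_k\big[\mathbb E\log f_k(X^{[k]})+H(X^{[k]})\big]\le\sum_k\log\sum f_k .$$
For a larger ground set, this case shows that the assumed inequality survives summing out one element. So does the supermodularity of $\log g$ (Ahlswede and Daykin, 1978). Sum out the elements in turn. □

**Theorem B.2.** *The model above satisfies $Z_{\mathrm{MF}}\le Z_{\mathrm B}\le Z$.*

*Proof.* Expanding the potentials gives $Z=\sum_Af(A)$ over sets of columns, where $f(A)=q^{\,n-\operatorname{rank}A}\prod_{\alpha\in A}p_\alpha$. Let $g$ be the corresponding function for a cover $\tilde S$. Its logarithm is supermodular because rank is submodular. For each column basis $D$ of $S$, let $c_D$ be $M|D|$ minus the rank of the columns above $D$, and put $c=\max_Dc_D$.

Given a set $A=(A^1,\dots,A^M)$ of columns of $\tilde S$, choose $D$ to contain a basis of each of the nested sets $A^{[k]}$. Exactly $\sum_k\operatorname{rank}A^{[k]}$ columns of $A$ lie above $D$, so
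$$\operatorname{rank}A\ge\sum_k\operatorname{rank}A^{[k]}-c.$$
Lemma B.1, applied to $q^{-c}g$, now gives $\tilde Z\le q^cZ^M\le Z^M\sum_Dq^{c_D}$. It remains to show that $\limsup_M(\mathbb E\,q^{c_D})^{1/M}\le1$ for each $D$.

Consider the model that imposes the equations in $D$ as hard constraints. Its cover has $q^{M(n-|D|)+c_D}$ solutions, so by Vontobel's theorem it suffices to bound its Bethe partition function by $q^{n-|D|}$. A nonzero maximal minor assigns to the columns $\alpha\in D$ distinct rows $i(\alpha)$ with $S_{i(\alpha)\alpha}\neq0$. Under constraint $\alpha$, the spin at $i(\alpha)$ is determined by the other spins in the support of $\alpha$. By subadditivity of entropy, the Bethe objective therefore satisfies
$$\sum_iH(\tau_i)+\sum_{\alpha\in D}\Big[H(\tau_\alpha)-\sum_{i\in\alpha}H(\tau_i)\Big]\le\sum_iH(\tau_i)-\sum_{\alpha\in D}H(\tau_{i(\alpha)})\le(n-|D|)\log q.\qquad\square$$
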